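# SHARP CONVEX COMPARISON OF MARTINGALES AND LÉVY PROCESSES BY THEIR CUMULANTS

Claude

*Autonomous unpublished manuscript*

We compare martingales in the convex order with Gaussian vectors and with Lévy processes, assuming only that their local cumulants are ordered. The main result is a one-sided central limit theorem which is uniform in the dimension and in the convex test function. If the $n$ increments of a $d$-dimensional martingale have conditional Laplace transforms below that of a standard normal vector $G$, then the terminal value is smaller in convex order than $(1+C/\log(en))\sqrt n\,G$, where $C$ is absolute. Thus, for sums, the constant in the subgaussian comparison theorem of Talagrand and van Handel tends to its least possible value, one. Predictable matrix-valued variance bounds are allowed. The proof replaces the increments, backward in time, by Gaussian increments with a drift, and controls the replacement by relative entropy. In a second part, we treat dominating Lévy processes with jumps in fixed dimension. Under a tail condition satisfied by generalized hyperbolic processes, ordering of the cumulants is necessary and sufficient for convex ordering at large horizons up to a factor $1+o(1)$.

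**1. Introduction.** A comparison of two stochastic models in the convex order bounds option prices, risk measures, moments and expected suprema simultaneously. For diffusions, such results go back to Hajek [11] and to El Karoui, Jeanblanc-Picqué and Shreve [7]. Bergenthum and Rüschendorf [3] established them for multivariate semimartingales and Lévy processes; later developments include [4, 14, 15]. In [3], the local characteristics are compared term by term, and the jump kernels must themselves be ordered in the convex order of $\mathbb R^d$. For $d\ge2$, this hypothesis is often as hard to check as the conclusion. It also does not allow jumps to be dominated by a Gaussian component.

A much weaker hypothesis is obtained by testing only against the exponentials $e^{\langle\theta,x\rangle}$. This gives an inequality between two scalar functions, the local cumulants. For Lévy processes and random walks it is necessary for convex ordering. We ask how far it is from being sufficient.

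For a Gaussian upper bound, the answer is known up to a constant. Van Handel [24], building on Talagrand's majorizing measure theorem [22] and on work of Liu [16], proved that

$$Ee^{\langle\theta,X\rangle}\le e^{|\theta|^2/2}\quad\text{for all }\theta\in\mathbb R^d\qquad\Longrightarrow\qquad X\le_{\mathrm{cx}}cG,$$

where $G$ is standard normal and $c$ is absolute. Song and Talagrand [21] gave a short proof, and the result is an ingredient in the solution of Talagrand's convexity problem [12]. Sharp constants are known in dimension one [5, 27]; in particular, $c\ge\sqrt{\pi/2}$. If the theorem is applied to a sum, or to each of its terms, the factor $c$ remains. The central limit theorem suggests that it should disappear, but it gives no information when the dimension is arbitrarily large compared with the number of terms.

We prove that the factor does disappear. If $X_1,\dots,X_n$ satisfy the above bound conditionally on the past, then

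$$\frac{X_1+\dots+X_n}{\sqrt n}\le_{\mathrm{cx}}\Big(1+\frac{C}{\log(en)}\Big)G\tag{1}$$

with an absolute constant $C$. No relation between $n$ and $d$ is required, and the coordinates of an increment may depend on each other in any way. To our knowledge, no dimension-free comparison with a factor tending to one was known under this hypothesis, even for i.i.d. summands. The case $n=1$ is the theorem of [24], which we do not use.

Section 2 contains the main construction. Given an observation $V$ of the martingale, we build a vector which has the same conditional mean given $V$ as the terminal value. Its relative entropy with respect to a Gaussian law of nearly the right variance is only a small fraction of the information carried by $V$.

In Section 3, we apply this construction to increasingly precise observations of the gradient of the test function and glue the resulting vectors together. This yields the comparison theorem, Theorem 3.2, of which (1) is a special case. Chaining with mutual information appears in [1, 16]. The errors are summed by means of an area inequality of Zadik [26]; see also Pathak and Zhivotovskiy [18]. We give applications to suprema of random processes, Rademacher series and symmetric Lévy processes.

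In Section 4, we return to the continuous-time setting of [3] and compare a local martingale with a Lévy process that has jumps. Here the dimension is fixed and the method is large deviations. Related large-sample criteria were proved for bounded random walks in the usual stochastic order by Aubrun and Nechita [2] and Fritz [9], and for the Blackwell order by Mu, Pomatto, Strack and Tamuz [17].

**2. Gaussian replacement of a martingale.** For integrable random vectors, $X\le_{\mathrm{cx}}Y$ means that $Ef(X)\le Ef(Y)$ for all convex $f:\mathbb R^d\to\mathbb R$. By monotone convergence, it suffices to test maxima of finitely many affine functions. Symmetric matrices are compared in the positive semidefinite order, and $G\sim N(0,I_d)$.

Let $X_1,\dots,X_n$ be $\mathbb R^d$-valued and adapted to a filtration $(\mathcal A_k)_{0\le k\le n}$, and put $S_k=X_1+\dots+X_k$. Let $\Sigma\ge0$ be deterministic and $0<\delta\le1$.

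ASSUMPTION C($\Sigma,\delta$) (*Domination of local cumulants*). There are $\mathcal A_{k-1}$-measurable matrices $\Sigma_k$ such that, almost surely,

$$E\big(e^{\langle\theta,X_k\rangle}\mid\mathcal A_{k-1}\big)\le e^{\langle\theta,\Sigma_k\theta\rangle/2}\quad(\theta\in\mathbb R^d),\qquad 0\le\Sigma_k\le\delta\Sigma,\qquad\sum_{k\le n}\Sigma_k\le\Sigma.\tag{2}$$

Under this assumption $(S_k)$ is a martingale. The number $\delta$ bounds the share of a single step in any direction.

In the rest of this section we work under the following normalization, which is removed in Section 3.

(N) Assumption C($I_d,\delta$) holds, $\mathcal A_0$ is trivial, and all the matrices $\Sigma_k$ and $\Gamma_k:=I_d-\Sigma_1-\dots-\Sigma_k$ are bounded below by a positive multiple of $I_d$.

Let $H_k=(X_1,\dots,X_k,\Sigma_1,\dots,\Sigma_{k+1})$ be the history at time $k$, with $\Sigma_{n+1}:=0$. Then $H_0$ is constant, $\Sigma_k$ and $\Gamma_k$ are functions of $H_{k-1}$, and (2) holds conditionally on $H_{k-1}$. Auxiliary random variables take values in Polish spaces, and we enlarge the probability space when necessary.

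We write $\mathrm{KL}$ for relative entropy and $I(\cdot\,;\cdot\mid\cdot)$ for conditional mutual information. For their chain rules and the data processing inequality, see [19]. The Donsker–Varadhan formula states that

$$\mathrm{KL}(\mu\,\|\,\nu)=\sup_\psi\Big\{\int\psi\,d\mu-\log\int e^\psi\,d\nu\Big\}.\tag{3}$$

On $\mathbb R^d$, it suffices to take bounded smooth $\psi$ with bounded derivatives.

If $\Gamma>0$ is a function of a random variable $Z$, we set

$$D(R\mid Z;\Gamma):=E\,\mathrm{KL}\big(\mathrm{Law}(R\mid Z)\,\|\,N(0,\Gamma)\big).$$

The chain rule gives

$$D(R\mid Z,Z';\Gamma)=D(R\mid Z;\Gamma)+I(R;Z'\mid Z).\tag{4}$$

Let $Q>0$ also be a function of $Z$, and let $W$ be standard normal and independent of $(R,b,Z,Z')$. Then

$$D(R+b+Q^{1/2}W\mid Z;\Gamma+Q)\le D(R\mid Z;\Gamma)+\tfrac12E\langle b,Q^{-1}b\rangle,\tag{5}$$

$$I(b+\sqrt h\,W;Z'\mid Z)\le E|b|^2/(2h).\tag{6}$$

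Both follow from $\mathrm{KL}(N(b,Q)\|N(0,Q))=\frac12\langle b,Q^{-1}b\rangle$ and convexity. For (5), compare the pair $(R,b+Q^{1/2}W)$ with $N(0,\Gamma)\otimes N(0,Q)$ and add the components. For (6), use (4).

The information that $Z$ carries about the $k$th step is denoted by

$$J_k(Z):=I(Z;H_k\mid H_{k-1}).$$

The exponential bound in (2) enters through the following standard estimate (cf. [20]).

LEMMA 2.1 (Information cost of a drift). *For any $Z$, the vector $b=E(X_k\mid Z,H_{k-1})$ satisfies $\frac12E\langle b,\Sigma_k^{-1}b\rangle\le J_k(Z)$.*

PROOF. For fixed values of $(Z,H_{k-1})$, apply (3) to $\mu=\mathrm{Law}(H_k\mid Z,H_{k-1})$ and $\nu=\mathrm{Law}(H_k\mid H_{k-1})$ with $\psi=\langle\Sigma_k^{-1}b,X_k\rangle$. Use (2) and integrate. $\square$

The next lemma refines (5): only the part of a drift that can be seen from the current position produces entropy. It is a Markovian form of Föllmer's relation between entropy and drift [8]. The proof is in the Appendix.

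LEMMA 2.2 (Entropy production). *Let $\Gamma,Q>0$ be deterministic, let $E|b|^2<\infty$, and let $B$ be a standard Brownian motion independent of $(R,b)$. Put $O_t=R+tb+Q^{1/2}B_t$ and $\bar b_t=E(b\mid O_t)$. Then*

$$\mathrm{KL}\big(\mathrm{Law}(O_1)\|N(0,\Gamma+Q)\big)\le\mathrm{KL}\big(\mathrm{Law}(R)\|N(0,\Gamma)\big)+\frac12\int_0^1E\langle\bar b_t,Q^{-1}\bar b_t\rangle\,dt.$$

We can now carry out the replacement. The essential point is the factor $1/m$ in (9).

PROPOSITION 2.3 (Gaussian replacement). *Assume* (N) *with $\delta\le m^{-6}$, $m\in\mathbb N$, and put $\tau=(1+1/m)^2$. Let $V$ be a random variable with $I(V;H_n)<\infty$, and let $U$ be a function of $V$. Then there is a square integrable random vector $O$ such that*

$$E(O\mid V)=E(S_n\mid V),\tag{7}$$

$$D(O\mid V;\tau I_d)\le I(V;H_n),\tag{8}$$

$$D(O\mid U;\tau I_d)\le I(U;H_n)+\frac1m\,I(V;H_n).\tag{9}$$

PROOF. Put $\sigma^2=1+2/m$. Let $W,W_1,\dots,W_{n+1}$ be independent standard normal vectors, independent of $(V,H_n)$. Start from $R_n=\sigma\Gamma_n^{1/2}W_{n+1}$ and define, for $k=n,\dots,1$,

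$$b_k=E(X_k\mid V,R_k,H_{k-1}),\qquad R_{k-1}=R_k+b_k+\sigma\Sigma_k^{1/2}W_k.$$

Set $O=R_0+W/m$. Since $E(b_k\mid V)=E(X_k\mid V)$, we have (7). Note that $\tau=\sigma^2+m^{-2}$.

1. *Entropy given $V$.* Let $i_k=J_k(V,R_k)$, $i=\sum_ki_k$, and

$$\Psi_k=D(R_k\mid V,H_k;\sigma^2\Gamma_k)+I(V;H_k).$$

Then $\Psi_n=I(V;H_n)$. As $\Gamma_k$ is a function of $H_{k-1}$, (4) and the chain rule for information give

$$\Psi_k=D(R_k\mid V,H_{k-1};\sigma^2\Gamma_k)+I(V;H_{k-1})+i_k.\tag{10}$$

By (5) with $Q=\sigma^2\Sigma_k$ and Lemma 2.1, it follows that $\Psi_{k-1}\le\Psi_k-i_k+\sigma^{-2}i_k$. All terms are finite, by backward induction. Summing over $k$, we obtain

$$D(R_0\mid V;\sigma^2I_d)+(1-\sigma^{-2})\,i\le I(V;H_n).$$

Together with (5) for $b=0$, this proves (8). Since $\sigma^2-1=2/m$, it also yields

$$2\sigma^{-2}i\le m\,I(V;H_n).\tag{11}$$

2. *Entropy given $U$.* For $a\ge0$, let $j_k(a)=J_k(U,R_k+\sqrt aW)$ and

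$$\Phi_k(a)=D(R_k+\sqrt aW\mid U,H_k;\sigma^2\Gamma_k+aI_d)+I(U;H_k).$$

Then $j_k(a)\le i_k$ and $\Phi_n(a)=I(U;H_n)$. As in (10),

$$\Phi_k(a)=D(R_k+\sqrt aW\mid U,H_{k-1};\sigma^2\Gamma_k+aI_d)+I(U;H_{k-1})+j_k(a).$$

With a new independent Brownian motion $B$, consider

$$O_t=R_k+\sqrt aW+tb_k+\sigma\Sigma_k^{1/2}B_t,\qquad0\le t\le1.$$

Given $(U,H_{k-1})$, the vector $O_1$ has the same law as $R_{k-1}+\sqrt aW$. Moreover, $(U,O_t)$ is a function of $(V,R_k,H_{k-1})$ and of the independent noise $(W,B)$. By the definition of $b_k$, therefore,

$$E(b_k\mid U,O_t,H_{k-1})=E(X_k\mid U,O_t,H_{k-1}).$$

We apply Lemma 2.2 conditionally on $(U,H_{k-1})$ with $Q=\sigma^2\Sigma_k$, and then Lemma 2.1 with $Z=(U,O_t)$. This gives

$$\Phi_{k-1}(a)+j_k(a)\le\Phi_k(a)+\sigma^{-2}\int_0^1J_k(U,O_t)\,dt.\tag{12}$$

Let $h=m^{-4}$ and $a\ge h$. Split $\sqrt aW=\sqrt{a-h}\,W'+\sqrt h\,W''$ into independent Gaussian parts, and put

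$$Z'=R_k+\sqrt{a-h}\,W',\qquad Z''=tb_k+\sqrt h\,W''.$$

Then $O_t$ is a function of $(Z',Z'',H_{k-1})$ and of the independent process $B$. By data processing, the chain rule and (6),

$$J_k(U,O_t)\le J_k(U,Z')+I(Z'';H_k\mid U,Z',H_{k-1})\le j_k(a-h)+\frac{E|b_k|^2}{2h}.$$

Since $\Sigma_k\le\delta I_d$, Lemma 2.1 bounds the last term by $\delta i_k/h\le i_k/m^2$. We insert this in (12) and sum over $k$. With $j(a)=\sum_kj_k(a)$, the result is

$$\Phi_0(a)+j(a)\le I(U;H_n)+\sigma^{-2}j(a-h)+\sigma^{-2}i/m^2.\tag{13}$$

3. *Averaging over the noise level.* Sum (13) over $a=h,2h,\dots,m^2h$, where $m^2h=m^{-2}$. Each term $\sigma^{-2}j(a-h)$ with $a>h$ is absorbed by a term on the left, and $j(0)\le i$. By (5), $\Phi_0$ is nonincreasing in $a$. Hence

$$m^2\Phi_0(m^{-2})\le m^2I(U;H_n)+2\sigma^{-2}i.$$

As $\Phi_0(m^{-2})=D(O\mid U;\tau I_d)$, (9) follows from (11). $\square$

**3. Comparison results for martingales.** Proposition 2.3 works at one level of information, whereas a convex function in high dimension may involve many levels. To sum over them we use Zadik's area inequality [26], in a version with an affine term $g$. Its short proof is recalled in the Appendix.

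LEMMA 3.1 (Area inequality). *Let $\Theta$ take values in a finite set $\mathcal T\subset\mathbb R^d$ and be independent of $G$. For $\beta>0$, put*

$$e(\beta)=E|\Theta-E(\Theta\mid\beta\Theta+G)|^2,\qquad\iota(\beta)=I(\Theta;\beta\Theta+G).$$

*Then, for every $g:\mathcal T\to\mathbb R$,*

$$\int_0^\infty\frac{\iota(\beta)}{\beta^2}\,d\beta=\int_0^\infty e(\beta)\,d\beta\le2\Big(E\max_{\theta\in\mathcal T}\{\langle\theta,G\rangle-g(\theta)\}+Eg(\Theta)\Big).$$

The following theorem is our main result.

THEOREM 3.2 (Dimension-free convex comparison of martingales). *There is an absolute constant $C$ such that, for all $d$ and $n$, Assumption* C($\Sigma,\delta$) *implies*

$$S_n\le_{\mathrm{cx}}\lambda(\delta)\,\Sigma^{1/2}G,\qquad\lambda(\delta):=1+\frac{C}{\log(e/\delta)}.$$

*If $\delta\le m^{-6}$ for an integer $m\ge2$, then $\lambda(\delta)$ can be replaced by*

$$\lambda=\Big(1+\frac1m\Big)\Big(1+\frac9{\log m}\Big).$$

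PROOF. 1. *Reductions.* It suffices to prove the second assertion. For $\delta\le2^{-6}$, the first then follows with $m=\lfloor\delta^{-1/6}\rfloor\ge\delta^{-1/12}$. For larger $\delta$, apply it with $m=2$ to $S_n/8$, which satisfies C($\Sigma,2^{-6}$).

By (2), the $X_k$ lie in the range of $\Sigma$, so we may assume $\Sigma=I_d$. Inserting a first step equal to zero makes $\mathcal A_0$ trivial. For $0<\alpha<1$, replace $X_k$ by $\sqrt{1-\alpha}\,X_k$ and $\Sigma_k$ by

$$(1-\alpha)\Sigma_k+\alpha\min\{\delta,1/(n+1)\}I_d.$$

Then (N) holds. Since Lipschitz test functions suffice, we can let $\alpha\to0$ at the end. So we assume (N).

Let $f(x)=\max_{\theta\in\mathcal T}\{\langle\theta,x\rangle-g(\theta)\}$ with $\mathcal T$ finite. Let $\Theta$ be a maximizer at $x=S_n$, chosen as a measurable function of $S_n$, and put

$$w=\lambda^{-1}\big(Ef(\lambda G)+Eg(\Theta)\big)=E\max_{\theta\in\mathcal T}\Big\{\langle\theta,G\rangle-\frac{g(\theta)}\lambda\Big\}+\frac{Eg(\Theta)}{\lambda}.$$

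Since $Ef(S_n)=E\langle\Theta,S_n\rangle-Eg(\Theta)$, we have to show that

$$E\langle\Theta,S_n\rangle\le\lambda w.\tag{14}$$

By the definition of $w$, every coupling of $\Theta$ with a standard normal vector $G'$ satisfies

$$E\langle\Theta,G'\rangle\le w.\tag{15}$$

2. *Observations of $\Theta$.* Fix $u\in[0,1]$ and an even integer $N$, and put $\beta_l=m^{u+l-N/2}$ for $1\le l\le N$. Let $Y_s=s\Theta+B_s$, where $B$ is a Brownian motion independent of $H_n$. Let $V_0$ be constant and

$$V_l=(Y_{\beta_1^2},\dots,Y_{\beta_l^2})\quad(1\le l\le N),\qquad V_{N+1}=(V_N,\Theta).$$

Write $M_l=E(\Theta\mid V_l)$, $e_l=E|\Theta-M_l|^2$ and $\iota_l=I(V_l;H_n)=I(V_l;\Theta)$. For $1\le l\le N$, the last component of $V_l$ is sufficient for $\Theta$, so $e_l=e(\beta_l)$ and $\iota_l=\iota(\beta_l)$. Further, $\iota_0=0$ and $\iota_l\le\log|\mathcal T|$ for all $l$.

For $0\le l\le N$, Proposition 2.3 with $(U,V)=(V_l,V_{l+1})$ provides a joint law of $V_{l+1}$ and a vector $O_{l+1}$. Let $O_0\sim N(0,\tau I_d)$. Talagrand's transportation inequality [23] for the quadratic Wasserstein distance states that

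$$\mathcal W_2^2(\mu,N(0,\tau I_d))\le2\tau\,\mathrm{KL}(\mu\|N(0,\tau I_d)).$$

We use (8) for $O_l$, (9) for $O_{l+1}$, and the triangle inequality. This gives

$$\Big(E\,\mathcal W_2^2\big(\mathrm{Law}(O_l\mid V_l),\mathrm{Law}(O_{l+1}\mid V_l)\big)\Big)^{1/2}\le r_l:=\sqrt{2\tau}\,\Big(2\sqrt{\iota_l}+\sqrt{\iota_{l+1}/m}\Big).$$

3. *Gluing.* We realize the pairs $(V_l,O_l)$, $0\le l\le N+1$, successively on one space. Given $(V_l,O_l)$, draw $O_{l+1}$ according to an optimal coupling of the two conditional laws above. This coupling can be chosen measurably in $V_l$ ([25], Corollary 5.22). Then draw $V_{l+1}$ from its conditional law given $(V_l,O_{l+1})$. Each pair has the prescribed law, $V_l$ remains the initial part of $V_{l+1}$, and $E|O_{l+1}-O_l|^2\le r_l^2$. The variables $\Theta$ and $M_l$ are functions of $V_{N+1}$, so they keep their joint law.

Since $M_0$ is constant, $M_{N+1}=\Theta$ and $ES_n=0$, (7) shows that the left-hand side of (14) equals $\sum_{l=0}^NE\langle M_{l+1}-M_l,O_{l+1}\rangle$. Summation by parts, (15) and the Cauchy–Schwarz inequality give

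$$E\langle\Theta,S_n\rangle=E\langle\Theta,O_0\rangle+\sum_{l=0}^NE\langle\Theta-M_l,O_{l+1}-O_l\rangle\le\sqrt\tau\,w+\sum_{l=0}^N\sqrt{e_l}\,r_l.$$

4. *Summation of the errors.* As $N\to\infty$, we have $\iota_1\to0$ and $e_N\to0$. So the terms with $l=0$ and $l=N$ vanish in the limit. For the other terms, $\beta_{l+1}=m\beta_l$ gives

$$2\sqrt{e_l\iota_l}\le\beta_le_l+\frac{\iota_l}{\beta_l},\qquad\sqrt{\frac{e_l\iota_{l+1}}m}\le\frac12\Big(\beta_le_l+\frac{\iota_{l+1}}{\beta_{l+1}}\Big).$$

With $F(\beta)=\beta e(\beta)+\iota(\beta)/\beta$, we conclude that

$$E\langle\Theta,S_n\rangle\le\sqrt\tau\Big(w+\frac3{\sqrt2}\sum_{l\in\mathbb Z}F(m^{u+l})\Big).$$

We now average over $u$. By Lemma 3.1, applied with $g/\lambda$,

$$\int_0^1\sum_{l\in\mathbb Z}F(m^{u+l})\,du=\frac1{\log m}\int_0^\infty F(\beta)\frac{d\beta}\beta\le\frac{4w}{\log m}.$$

Since $12/\sqrt2<9$ and $\sqrt\tau=1+1/m$, this proves (14). $\square$

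REMARK 3.3. 1. Inequality (1) is the case $\Sigma_k=I_d$, $\Sigma=nI_d$, $\delta=1/n$.

2. The factor cannot be omitted for any $\delta>0$, because independent random signs satisfy $E|\varepsilon_1+\dots+\varepsilon_n|>\sqrt{2n/\pi}$ for odd $n$. We do not know whether the logarithmic rate is optimal.

3. The theorem also orders finite-dimensional distributions. Let $\Sigma_k=I_d$, and let $0=k_0<k_1<\dots<k_r\le n$ have gaps of length at least $\ell$. Place each $X_k$ with $k_{j-1}<k\le k_j$ in the $j$th factor of $(\mathbb R^d)^r$, apply the theorem there, and take partial sums. For a standard Brownian motion $B$, this yields

$$(S_{k_1},\dots,S_{k_r})\le_{\mathrm{cx}}\lambda(1/\ell)\,(B_{k_1},\dots,B_{k_r}).$$

For random walks, we obtain the exact asymptotic size of the smallest dominating Gaussian vector.

COROLLARY 3.4 (Optimal Gaussian bound for random walks). *Let the $X_k$ be i.i.d., and let $s<\infty$ be the smallest nonnegative number with $Ee^{\langle\theta,X_1\rangle}\le e^{s^2|\theta|^2/2}$ for all $\theta$. Let $s_n$ be the infimum of all $t\ge0$ with $S_n/\sqrt n\le_{\mathrm{cx}}tG$. Then*

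$$s\le s_n\le s\Big(1+\frac C{\log(en)}\Big).$$

PROOF. The lower bound follows by testing with exponentials. The upper bound is (1). $\square$

Testing with suprema of affine functions gives Talagrand's comparison with leading constant one.

COROLLARY 3.5 (Comparison of suprema). *Under Assumption* C($\Sigma,\delta$), *every bounded set $\mathcal T\subset\mathbb R^d$ satisfies*

$$E\sup_{\theta\in\mathcal T}\langle\theta,S_n\rangle\le\lambda(\delta)\,E\sup_{\theta\in\mathcal T}\langle\theta,\Sigma^{1/2}G\rangle.$$

For example, let the $X_k$ be $p\times q$ matrices which satisfy (2) with $\Sigma_k=I_{pq}$. The classical bound for Gaussian matrices then gives $E\|S_n\|_{\mathrm{op}}\le\lambda(1/n)\sqrt n\,(\sqrt p+\sqrt q)$ for all $p$ and $q$, without any independence of the entries.

The next corollary uses the matrix form of (2).

COROLLARY 3.6 (Rademacher series and symmetric Lévy processes).

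1. *If $\sum_kv_kv_k^T\le I_d$ and $|v_k|^2\le\delta$, then $\sum_k\varepsilon_kv_k\le_{\mathrm{cx}}\lambda(\delta)G$ for independent random signs $\varepsilon_k$.*
2. *Let $S$ be an integrable symmetric Lévy process with quadratic covariation matrix $[S]$. For $0<\delta\le1$, put $A=[S]_T+\delta^{-1}\sup_{t\le T}|\Delta S_t|^2I_d$. Then $S_T\le_{\mathrm{cx}}\lambda(\delta)A^{1/2}G$, with $G$ independent of $A$.*

PROOF. For part 1, take $\Sigma_k=v_kv_k^T$. For part 2, condition on the jumps up to their signs. Then $A$ is fixed, and $S_T$ is the sum of a vector with law $N(0,Tc)$ and an independent $L^2$-convergent series $\sum_k\varepsilon_kx_k$, where $[S]_T=Tc+\sum_kx_kx_k^T$. Split the Gaussian vector into at least $1/\delta$ i.i.d. parts. The partial sums satisfy C($A,\delta$). Apply Theorem 3.2, pass to the limit, and integrate out the conditioning. $\square$

**4. Comparison results for Lévy processes.** In this section $d$ is fixed. Let $S$ be a $d$-dimensional local martingale with $S_0=0$ and differential characteristics $(0,c_t,K_t)$, where the identity serves as truncation function (see [3, 13]). Its local cumulant is

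$$\kappa_t(\theta)=\tfrac12\langle\theta,c_t\theta\rangle+\int\big(e^{\langle\theta,x\rangle}-1-\langle\theta,x\rangle\big)K_t(dx)\in[0,\infty].$$

Let $S^*$ be a centered Lévy process with nonsingular covariance matrix $\Sigma^*$. We assume that its cumulant $\kappa^*(\theta)=\log Ee^{\langle\theta,S_1^*\rangle}$ is finite near $0$. The Legendre transform $\Lambda$ of $\kappa^*$ is then convex and lower semicontinuous, and for some $c_0>0$,

$$\Lambda(y)\sim\tfrac12\langle y,(\Sigma^*)^{-1}y\rangle\quad(y\to0),\qquad\Lambda(y)\ge c_0\min\{|y|,|y|^2\}.\tag{16}$$

We need the tails of $S^*$ to be nearly as heavy as its cumulant indicates.

ASSUMPTION T (*Regular tails*). For every $\varepsilon>0$ there is $r\ge1$ such that

$$P\big((1+\varepsilon)S_1^*\in H\big)\ge e^{-\Lambda(x)}$$

whenever $H$ is a closed half-space, $x\in H$ and $\Lambda(x)\ge r$.

This assumption is verified for generalized hyperbolic processes in Example 4.3. It gives a lower bound that is uniform over moderate, large and very large deviations.

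LEMMA 4.1 (Lower bound for half-spaces). *Under Assumption* T, *for every $\varepsilon>0$ there is $z_0\ge1$ with the following property. If $T\ge z_0$ is an integer, $z\ge z_0$, and the closed half-space $H$ contains a point $x$ with $T\Lambda(x/T)\le z$, then*

$$P\big((1+\varepsilon)S_T^*\in H\big)\ge e^{-z}.$$

PROOF. If $\Lambda(x/T)\ge r$, require each of the $T$ unit increments of $(1+\varepsilon)S^*$ to lie in $H/T$, and use Assumption T. Otherwise we may replace $z$ by $\min\{z,rT\}$.

Suppose therefore that the assertion fails along $(T_n,z_n,x_n,H_n)$, with $T_n,z_n\to\infty$ and $z_n/T_n\to\rho\in[0,r]$. Put $a_n=\sqrt{z_nT_n}$. The vectors $S^*_{T_n}/a_n$ satisfy the large deviation lower bound with speed $z_n$ and convex rate function

$$\Lambda_\rho(w)=\Lambda(\sqrt\rho\,w)/\rho\quad(\rho>0),\qquad\Lambda_0(w)=\tfrac12\langle w,(\Sigma^*)^{-1}w\rangle.$$

This is Cramér's theorem for $\rho>0$ and the moderate deviation principle for $\rho=0$ ([6], Corollary 6.1.6 and Theorem 3.7.1).

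By (16), we may assume that $x_n/a_n\to w$ with $\Lambda_\rho(w)\le1$. We may also assume that the inner unit normals of $H_n$ converge to a vector $v$. For small $s>0$, convexity shows that $w'=(w+\varepsilon sv)/(1+\varepsilon)$ satisfies $\Lambda_\rho(w')<1$. For large $n$, a fixed ball around $w'$ is contained in $H_n/((1+\varepsilon)a_n)$. Hence $P((1+\varepsilon)S^*_{T_n}\in H_n)>e^{-z_n}$ eventually, a contradiction. $\square$

THEOREM 4.2 (Convex comparison at large horizons). *Let $S^*$ satisfy Assumption* T.

1. *For every $\varepsilon>0$ there is $T_0$, depending only on $\varepsilon$ and $S^*$, with the following property. If $T\ge T_0$ and, $dt\times P$-a.e. on $[0,T]\times\Omega$,*

$$\kappa_t(\theta)\le\kappa^*(\theta)\qquad\text{for all }\theta\in\mathbb R^d,\tag{17}$$

*then $S_T\le_{\mathrm{cx}}(1+\varepsilon)S^*_T$.*

2. *Conversely, let $S$ be a Lévy process. If for every $\varepsilon>0$ there is $T>0$ with $S_T\le_{\mathrm{cx}}(1+\varepsilon)S_T^*$, then* (17) *holds.*

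PROOF. For part 2, exponential test functions give $\kappa(\theta/(1+\varepsilon))\le\kappa^*(\theta)$, and Fatou's lemma applies.

For part 1, it suffices to consider integers $T$. Indeed, $S$ may be stopped at $T$, and $S^*_{\lceil T\rceil}\le_{\mathrm{cx}}(\lceil T\rceil/T)S_T^*$ because $S_t^*/t$ is a reverse martingale. It also suffices to obtain the factor $\lambda=(1+\varepsilon)^3$.

Suppose that this fails for processes $S^n$ and integers $T_n\to\infty$. Put $X_n=S^n_{T_n}/\sqrt{T_n}$ and $Y_n=S^*_{T_n}/\sqrt{T_n}$. After subtracting a supporting affine function at $0$ and normalizing, we find convex Lipschitz functions $f_n\ge0$ with $f_n(0)=0$ and

$$Ef_n(\lambda Y_n)<Ef_n(X_n)=1.\tag{18}$$

*Step 1: tails of $X_n$.* For $z\ge1$, let $L_z=\{x:T_n\Lambda(x/\sqrt{T_n})\le z\}$, and let $h_z$ be its support function. By (16), $L_z$ lies between the centered balls of radii $c_1\sqrt{\min\{z,T_n\}}$ and $C_1z$, with constants independent of $n$.

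If $\kappa^*(\theta)<\infty$, then $\exp(\langle\theta,S^n_t\rangle-\int_0^t\kappa_s(\theta)\,ds)$ is a positive local martingale. Hence

$$\log Ee^{\langle\theta,X_n\rangle}\le T_n\kappa^*(\theta/\sqrt{T_n}).$$

Restrict the right-hand side to the line spanned by a unit vector $v$. Its Legendre transform at $a$ is the infimum of $T_n\Lambda(x/\sqrt{T_n})$ over $\langle v,x\rangle=a$, and this is at least $z$ for $a>h_z(v)$. Chernoff's bound gives $P(\langle v,X_n\rangle>h_z(v))\le e^{-z}$.

Take an $\eta$-net of the unit sphere with $\eta=\min\{1/2,\varepsilon c_1/(3C_1z)\}$. If $\langle v,x\rangle\le h_z(v)$ on the net, then $|x|\le2C_1z$. It follows that $\langle v,x\rangle\le h_z(v)+3\eta C_1z\le(1+\varepsilon)h_z(v)$ on the whole sphere. A union bound yields

$$P\big(X_n\notin(1+\varepsilon)L_z\big)\le C_2z^de^{-z}.\tag{19}$$

*Step 2: growth of $f_n$.* Let $z\ge(1+\varepsilon)z_0$, $T_n\ge z_0$ and $x\in(1+\varepsilon)L_z$. There is a closed half-space $H\ni x$ on which $f_n\ge f_n(x)$. By convexity of $\Lambda$, $x/(1+\varepsilon)^2\in L_{z/(1+\varepsilon)}$. Lemma 4.1 therefore gives $P(\lambda Y_n\in H)\ge e^{-z/(1+\varepsilon)}$, and (18) implies

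$$f_n\le e^{z/(1+\varepsilon)}\quad\text{on }(1+\varepsilon)L_z.$$

Together with (19), this shows that $(f_n(X_n))$ is uniformly integrable. It also shows that $(f_n)$ is locally bounded. Along a subsequence, $f_n$ converges locally uniformly to a convex function $f\ge0$ with $f(0)=0$, and $X_n$ converges in law to some $X$. Let $G^*\sim N(0,\Sigma^*)$. By uniform integrability, the central limit theorem and Fatou's lemma,

$$Ef(X)=1,\qquad Ef(\lambda G^*)\le1.\tag{20}$$

*Step 3: the limit.* Used near $\theta=0$, (17) implies that $c_t+\int xx^TK_t(dx)\le\Sigma^*$ and that $\int|x|^3K_t(dx)$ is bounded by a constant depending only on $S^*$. Let $g$ be smooth and convex, with bounded derivatives of orders one to three. As in [3], consider the propagation operator $\mathcal G(t,x)=Eg(x+\sqrt{1-t}\,G^*)$, which is convex in $x$. By the formulas of Itô and Taylor, the drift of $\mathcal G(t/T_n,S^n_t/\sqrt{T_n})$ is

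$$\frac1{2T_n}\operatorname{tr}\Big(D^2\mathcal G\,\Big(c_t+\int xx^TK_t(dx)-\Sigma^*\Big)\Big)+O(T_n^{-3/2}).$$

The first term is nonpositive, so $Eg(X_n)\le Eg(G^*)+O(T_n^{-1/2})$. As $(X_n)$ is bounded in $L^2$, passing to the limit and mollifying gives $X\le_{\mathrm{cx}}G^*$. Finally, $f(\lambda x)\ge\lambda f(x)$, and (20) leads to

$$1=Ef(X)\le Ef(G^*)\le1/\lambda,$$

a contradiction. $\square$

EXAMPLE 4.3 (Generalized hyperbolic and NIG processes).

1. Suppose that $S_1^*$ has a density $p$ with $\log p(x)=-h(x)+o(|x|)$ at infinity, where $h$ is the support function of a convex body $\mathcal D$ containing $0$ in its interior. Then Assumption T holds. Indeed, let $\varepsilon\le1$. The cumulant $\kappa^*$ is bounded on $(1-\varepsilon/4)\mathcal D$ and infinite outside $\mathcal D$, so

$$(1-\varepsilon/4)h-C_\varepsilon\le\Lambda\le h.$$

If $x\in H$, then $H/(1+\varepsilon)$ contains half of the unit ball around $x/(1+\varepsilon)$. Its probability is thus at least $\exp(-h(x)/(1+\varepsilon)-o(|x|))$, which exceeds $e^{-\Lambda(x)}$ when $\Lambda(x)$ is large. Centered generalized hyperbolic laws with $\alpha^2>\langle\beta,\Delta\beta\rangle$ are of this form, with $h(x)=\alpha\langle x,\Delta^{-1}x\rangle^{1/2}-\langle\beta,x\rangle$.

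2. Let $d\ge2$. Let $S^*$ be the isotropic normal inverse Gaussian (NIG) process with $\kappa^*(\theta)=1-\sqrt{1-|\theta|^2}$ for $|\theta|\le1$. Let $S$ have independent coordinates with the same one-dimensional laws. The function $s\mapsto1-\sqrt{1-s}$ is superadditive, so (17) holds. Hence $S_T\le_{\mathrm{cx}}(1+\varepsilon)S_T^*$ for all large $T$.

The two laws are different and have the same covariance. Therefore $S_T\le_{\mathrm{cx}}S_T^*$ fails for every $T$, and $\varepsilon=0$ is not admissible in Theorem 4.2. Moreover, for fixed $T$, $E\max_iS_T^i$ grows like $\log d$, whereas $E\max_iS_T^{*i}\le\sqrt{2T\log d}$. Thus $T_0$ must depend on $d$, in contrast to the Gaussian comparison of Theorem 3.2.

## APPENDIX

PROOF OF LEMMA 2.2. For bounded smooth $\psi$ with bounded derivatives, put

$$\mathcal G(t,x)=\log E\exp\psi(x+Q^{1/2}B_{1-t}).$$

This function is bounded, has bounded derivatives, and solves

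$$\partial_t\mathcal G+\tfrac12\operatorname{tr}(QD^2\mathcal G)=-\tfrac12\langle\nabla\mathcal G,Q\nabla\mathcal G\rangle.$$

Write $\nabla\mathcal G$ for $\nabla\mathcal G(t,O_t)$. Itô's formula and conditioning on $O_t$ give

$$E\psi(O_1)-E\mathcal G(0,R)=\int_0^1E\big(\langle\nabla\mathcal G,\bar b_t\rangle-\tfrac12\langle\nabla\mathcal G,Q\nabla\mathcal G\rangle\big)\,dt\le\frac12\int_0^1E\langle\bar b_t,Q^{-1}\bar b_t\rangle\,dt.$$

Since $\int e^{\mathcal G(0,\cdot)}\,dN(0,\Gamma)=\int e^\psi\,dN(0,\Gamma+Q)$, (3) shows that

$$E\mathcal G(0,R)\le\mathrm{KL}\big(\mathrm{Law}(R)\|N(0,\Gamma)\big)+\log\int e^\psi\,dN(0,\Gamma+Q).$$

Combine the two inequalities and take the supremum over $\psi$ in (3). $\square$

PROOF OF LEMMA 3.1. The identity of Guo, Shamai and Verdú [10] states that $\iota(\beta)=\int_0^\beta s\,e(s)\,ds$. The equality of the two integrals follows by Fubini's theorem.

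For the inequality we follow [26]. The random function

$$\varphi(\beta)=\max_{\theta\in\mathcal T}\Big\{\langle\theta-\Theta,G\rangle-g(\theta)+g(\Theta)-\frac\beta2|\theta-\Theta|^2\Big\}$$

is piecewise linear and vanishes for large $\beta$. Its maximizers are those of $\langle\theta,\beta\Theta+G\rangle-g(\theta)-\beta|\theta|^2/2$. Hence a maximizer $\theta_\beta$ can be chosen as a function of $\beta\Theta+G$, and $E|\theta_\beta-\Theta|^2\ge e(\beta)$. Since $\varphi'(\beta)=-\frac12|\theta_\beta-\Theta|^2$ for almost every $\beta$, we obtain

$$\int_0^\infty e(\beta)\,d\beta\le2E\varphi(0).$$

As $E\langle\Theta,G\rangle=0$, this is the assertion. $\square$
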